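# Matching-based contracts: a subexponential bound and a hardness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dütting, Feldman and Gal-Tzur asked whether the optimal contract can be computed in polynomial time when the agent's actions are the edges of a bipartite graph and the reward is given by a maximum-weight matching. We show that it cannot, unless FPT = W[SAT], and hence FPT = W[1].

We also prove that every such instance on $n$ vertices has at most $2^{O(\sqrt n\log^2 n)}$ critical values, which gives a subexponential exact algorithm. The same bound holds for the breakpoints of every parametric assignment problem, that is, for the vertices of every planar shadow of the Birkhoff polytope. The best previous bound was $2^{O(n)}$. The proof rests on a nearly tight bound for the number of local optima of the assignment problem.

## 1. Introduction

### The problem

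A *matching-based instance* [1] is a bipartite graph in which each edge $e$ has a reward $f_e\ge0$ and a cost $c_e\ge0$. For an edge set $S$, let $c(S)=\sum_{e\in S}c_e$, and let $f(S)$ be the largest total reward of a matching contained in $S$. We assume $f(S)\le1$.

Given a contract $\alpha\in[0,1]$, the agent chooses a set $S_\alpha$ maximizing $\alpha f(S)-c(S)$, breaking ties towards larger $f$. The principal wants to maximize $(1-\alpha)f(S_\alpha)$. The *critical values* are $0$ and the breakpoints of the agent's utility

$$\alpha\longmapsto\max_{M\text{ a matching}}\ \sum_{e\in M}(\alpha f_e-c_e).$$

Some critical value is an optimal contract.

### What was known

**Contracts.** Polynomial-time algorithms are known for gross substitutes rewards [2], for supermodular rewards [1, 3], and for further classes unified by Baldwin, Dütting, Feldman and Schlesinger [4]. All of them enumerate polynomially many critical values. With demand queries there is an FPTAS [2, 5, 6], while exact optimization for general submodular rewards needs exponentially many queries [7]. That oracle lower bound does not apply to explicitly given matching instances.

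Dütting, Feldman and Gal-Tzur [1] singled out matching-based instances as the next case to understand. Best responses are easy to compute for these instances, yet they showed that there can be $n^{\Omega(\log n)}$ critical values. They asked for either a polynomial-time algorithm or a hardness result.

**Parametric matching.** The Birkhoff polytope is the convex hull of the $n\times n$ permutation matrices. Let $\mathrm{sh}_d(n)$ be the largest number of vertices of a linear image of this polytope in $\mathbb R^d$. Up to a constant factor, $\mathrm{sh}_2(n)$ is the maximum number of linear pieces in the value of an assignment problem whose weights are affine in one parameter.

For shortest paths the corresponding quantity is $n^{\Theta(\log n)}$, by work of Gusfield [8], Carstensen [9], and Mulmuley and Shah [10]. For assignments, Hrubeš and Yehudayoff [11] gave the bounds

$$n^{\Omega(\log n)}\le \mathrm{sh}_2(n)\le 2^{O(n)}$$

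and left the growth rate open. To my knowledge these were the best known bounds.

### New results

All logarithms are to base 2.

**Theorem 1.** For $n\ge2$ and $d\ge1$,

$$\mathrm{sh}_d(n)\le 2^{O(\sqrt{dn}\,\log^2 n)}.$$

A matching-based instance on $n$ vertices has at most $2^{O(\sqrt n\log^2n)}$ critical values. Its optimal contract can be computed in time $2^{O(\sqrt n\log^2 n)}$ times a polynomial in the input length.

In particular, the number of critical values is subexponential both in the number of vertices and in the number of actions, whatever the weights are.

Theorem 1 follows from a statement that involves no parameter. Call edge weights on $K_{n,n}$ *generic* if distinct matchings covering the same vertices always have distinct weights. Call a perfect matching *$\ell$-optimal* if its weight cannot be decreased by reassigning at most $\ell$ rows.

**Theorem 2.** Let $n\ge2$ and $1\le\ell\le n$. For generic weights, the number of $\ell$-optimal perfect matchings of $K_{n,n}$ is at most

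$$2^{1080\,(n/\ell)\lceil\log n\rceil^3}.$$

The exponent is tight up to the logarithmic factor. To see this, give weight $0$ to $\lfloor n/(\ell+1)\rfloor$ disjoint cycles with $\ell+1$ rows each, and to a matching of the remaining vertices. Give weight $1$ to all other edges, and perturb slightly. There are then at least $2^{\lfloor n/(\ell+1)\rfloor}$ $\ell$-optimal matchings.

The next theorem answers the question of [1]. By a formula we mean a Boolean formula over $\wedge,\vee$ with literals at its leaves.

**Theorem 3.** Let $k,b\ge1$, and let $\Phi$ be a formula with $q$ leaves and at most $kb$ variables. In time $(q2^{k+b})^{O(1)}$ one can construct a matching-based instance whose optimal principal utility exceeds $1/4$ if and only if $\Phi$ is satisfiable. The instance has $n=O(q^2 8^k2^b)$ vertices, and its numbers have $O(\log^2n)$ bits.

Consequently, a polynomial-time algorithm for the optimal contract on matching-based instances would imply both of the following:

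1. FPT = W[SAT], and in particular FPT = W[1].
2. Satisfiability of formulas with $N$ variables and $q$ leaves can be decided in time $2^{O(\sqrt N)}q^{O(1)}$.

See [12] for the parameterized classes. We do not use the Exponential Time Hypothesis, a refutation of which has recently been announced [13]. The same construction gives hardness for the mean–standard-deviation and minimum-product shortest path problems (Corollary 8).

Sections 2 and 3 prove Theorems 1 and 2. Sections 4 and 5 prove Theorem 3 and can be read independently.

## 2. Short negative cycles in expanders

We show that if an expander has negative average cost, then there is a short negative cycle. The length bound does not depend on the costs.

Let $V$ be a set of $n\ge2$ vertices and let $P$ be a doubly stochastic matrix on $V$. Write $P(S,T)=\sum_{v\in S,w\in T}P(v,w)$. Since $P$ is doubly stochastic, $P(S,V\setminus S)=P(V\setminus S,S)$.

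For $0<\varphi\le1$, call $P$ a *$\varphi$-expander* if

$$P(S,V\setminus S)\ge\varphi\min(|S|,|V\setminus S|)\qquad\text{for all }S\subseteq V.$$

The transpose of a $\varphi$-expander is again one. Throughout this section $P$ is a $\varphi$-expander, and

$$\Lambda=\lceil\log n\rceil,\qquad K=\Lambda/\varphi\ge1.$$

Walks are taken in the complete digraph on $V$, with loops allowed. For $h:V\to\mathbb R$ and $s:V\times V\to\mathbb R$, put

$$\operatorname{avg}h=\frac1n\sum_v h(v),\qquad \langle s\rangle=\frac1n\sum_{v,w}P(v,w)s(v,w),\qquad \nabla h(v,w)=h(w)-h(v).$$

We use the standard co-area inequality. If $m$ is any median of $h$, then

$$\varphi\cdot\operatorname{avg}|h-m|\le\langle(\nabla h)_+\rangle. \tag{1}$$

Indeed, the right side equals $\frac1n\int P(\{h\le\theta\},\{h>\theta\})\,d\theta$. The integrand is at least $\varphi|\{h>\theta\}|$ for $\theta\ge m$, and at least $\varphi|\{h\le\theta\}|$ for $\theta<m$.

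The first lemma is a directed, hop-bounded form of Leighton–Rao routing [14]. We give a direct proof.

**Lemma 4.** Suppose $s\ge0$, $\sigma>0$ and $\langle s\rangle\le\sigma$. Then one can choose a walk from $u$ to $v$ for every $(u,v)\in V^2$ so that each walk has at most $44K$ arcs and the average $s$-cost of the walks is at most $40K\sigma$.

*Proof.* Let $y=s+\sigma$, so that $y\ge\sigma$ and $\langle y\rangle\le2\sigma$.

*Step 1: find a hub.* For nonempty $A\subseteq V$, let $h_A(v)$ be the $y$-distance from $A$ to $v$. Then $(\nabla h_A)_+\le y$. By (1), every median $m_A$ of $h_A$ satisfies

$$\operatorname{avg}|h_A-m_A|\le\eta:=2\sigma/\varphi.$$

If $A$ is split into nonempty parts $A'$ and $A''$, then $h_A=\min(h_{A'},h_{A''})$. Therefore

$$\operatorname{avg}h_A\ \ge\ \min(m_{A'},m_{A''})-2\eta\ \ge\ \min(\operatorname{avg}h_{A'},\operatorname{avg}h_{A''})-3\eta.$$

Start with any set $A$ of size at least $n/2$. Then $0$ is a median of $h_A$, so $\operatorname{avg}h_A\le\eta$. Repeatedly split the current set as evenly as possible, and keep the part with the smaller average. After at most $\Lambda$ splits we reach a vertex $o\in A$ with

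$$\operatorname{avg}h_{\{o\}}\le(3\Lambda+1)\eta\le8K\sigma.$$

Since $A$ was arbitrary, fewer than $n/2$ vertices have average outgoing distance above $8K\sigma$. Reversing all arcs gives the same statement for incoming distance. Fix a vertex $o$ for which both averages are at most $8K\sigma$.

*Step 2: bound the number of arcs.* Let $A=\{v:h_{\{o\}}(v)\le16K\sigma\}$. By Markov's inequality $|A|\ge n/2$. Since $y\ge\sigma$, a shortest path from $o$ to a vertex of $A$ has at most $16K$ arcs.

Give a walk with arcs $e_1,\dots,e_p$ the *inflated length* $\sum_{i}(1+\varphi/2)^{p-i}y(e_i)$. Let $h(v)$ be the least inflated length of a walk from $A$ to $v$. This minimum exists because $y\ge\sigma$. We have $h=0$ on $A$, and

$$h(w)\le(1+\varphi/2)h(v)+y(v,w).$$

Applying (1) with median $0$ gives $\varphi\operatorname{avg}h\le(\varphi/2)\operatorname{avg}h+2\sigma$. Thus $\operatorname{avg}h\le4\sigma/\varphi$, and in particular $h(v)\le4n\sigma/\varphi$ for every $v$.

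A walk with $p$ arcs has inflated length at least $(2\sigma/\varphi)((1+\varphi/2)^p-1)$. So a walk attaining $h(v)$ satisfies

$$2^{p\varphi/2}\le(1+\varphi/2)^p\le2n+1\le2^{3\Lambda},$$

which gives $p\le6K$.

By concatenation we obtain walks from $o$ to all vertices, each with at most $22K$ arcs. Their average $s$-cost is at most $16K\sigma+4\sigma/\varphi\le20K\sigma$. Reversing arcs gives such walks from all vertices to $o$. Route every pair through $o$. ∎

**Lemma 5.** If $c:V\times V\to\mathbb R$ satisfies $\langle c\rangle<0$, then some simple directed cycle with at most $180K$ arcs has negative $c$-cost.

*Proof.* Suppose not, and let $r=\lceil44K\rceil\le45K$. A closed walk decomposes into simple cycles, so every closed walk with at most $4r$ arcs has nonnegative cost.

For $t\ge1$, let $\delta_t(u,v)$ be the least cost of a walk from $u$ to $v$ with at most $t$ arcs. Let $g_t$ be the average of $\delta_t$ over $V^2$. The sequence $g_t$ is nonincreasing. Also $g_{2r}\ge0$, because $\delta_{2r}(u,v)+\delta_{2r}(v,u)\ge0$. Hence there is a $t$ with $r\le t<2r$ and

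$$g_t-g_{t+1}\le\sigma:=g_r/r.$$

For each source $u$, define the Bellman–Ford slack

$$s_u(v,w)=\delta_t(u,v)+c(v,w)-\delta_{t+1}(u,w)\ \ge0.$$

Because $P$ is doubly stochastic,

$$\frac1n\sum_u\langle s_u\rangle=g_t+\langle c\rangle-g_{t+1}<\sigma.$$

So $\sigma>0$, and we can fix $u$ with $\langle s_u\rangle\le\sigma$. Put $\pi=\delta_t(u,\cdot)$. Since $\delta_{t+1}\le\delta_t$, we have $c\le s_u+\nabla\pi$.

Let $W_{vw}$ be the walks that Lemma 4 provides for $s_u$. Each has at most $r$ arcs, so

$$\delta_r(v,w)\le c(W_{vw})\le s_u(W_{vw})+\pi(w)-\pi(v).$$

Average over $(v,w)$. The terms involving $\pi$ cancel, leaving $g_r\le40K\sigma<r\sigma=g_r$, a contradiction. ∎

## 3. Counting local optima and critical values

The heaviest local optimum is heavier than the average one, yet it has no short improving cycle. By Lemma 5, the average of all local optima must therefore have a sparse cut. We record the few edges that cross the cut and recurse on its two sides.

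### Proof of Theorem 2

Let $\Lambda=\lceil\log n\rceil$, $\varphi=180\Lambda/\ell$ and $\beta=6\varphi\Lambda$. If $\varphi>1$, the bound $n!\le2^{n\Lambda}$ suffices. So assume $\varphi\le1$, and note that $\varphi\ge180/n$.

We prove by induction on $m\le n$ that a generic $m\times m$ instance has at most $2^{\beta m\log m}$ $\ell$-optimal perfect matchings, where $0\log0=0$. Taking $m=n$ then proves the theorem.

There is nothing to prove if there is at most one such matching, as happens when $m\le1$. Otherwise, let $X$ be a uniformly random $\ell$-optimal matching, viewed as a permutation. Relabel the columns so that the heaviest $\ell$-optimal matching is the identity. Writing $w$ for the weights, put

$$P(i,j)=\Pr[X(i)=j],\qquad c(i,j)=w(i,j)-w(i,i).$$

The matrix $P$ is doubly stochastic. By genericity, the identity is strictly heavier than $X$ on average, so $\langle c\rangle<0$.

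The identity is $\ell$-optimal, so no cycle with at most $\ell$ arcs has negative $c$-cost. Since $180\lceil\log m\rceil/\varphi\le\ell$, Lemma 5 shows that $P$ is not a $\varphi$-expander. Hence there is a set $S$ of size $s$, with $1\le s\le m/2$, such that

$$P(S,\bar S)=P(\bar S,S)<\varphi s.$$

Let $F$ be the set of pairs $(i,X(i))$ with exactly one coordinate in $S$. Its expected size is less than $\mu:=2\varphi s$, and $e/n\le\mu\le n$.

An indicator variable with mean $x$ has entropy at most $x\log(e/x)$, and this function is concave and increasing on $[0,1]$. The set $F$ is described by $n^2$ indicators, some of them identically zero. Subadditivity of entropy and Jensen's inequality give

$$H(F)\le\mu\log(en^2/\mu)\le3\mu\log n\le\beta s.$$

Now fix $F$. The rest of $X$ consists of two perfect matchings. One joins the rows and columns in $S$ that $F$ does not cover. The other does the same in $\bar S$. These two subinstances are determined by $F$, are generic, and have sizes at most $s$ and $m-s$. Each of the two matchings is $\ell$-optimal in its subinstance, since an improvement there would improve $X$. By induction,

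$$H(X)=H(F)+H(X\mid F)\le\beta\big(s+s\log s+(m-s)\log(m-s)\big)\le\beta m\log m,$$

where the last step uses $2s\le m$. Since $X$ is uniform, this is the required bound. ∎

### Proof of Theorem 1

The bound $\mathrm{sh}_d(n)\le n!$ lets us assume that $d\le n$ and that $n$ is large.

Let the linear map have coordinates given by weight matrices $W_1,\dots,W_d$. For each vertex $v$ of the image, choose a direction $u_v\in\mathbb R^d$ whose minimum over the image is attained only at $v$. For $u\in\mathbb R^d$ put

$$w_u=\sum_{i=1}^d u_iW_i+\Delta.$$

Choose the matrix $\Delta$ small enough, and outside finitely many hyperplanes, so that for every $v$ the weights $w_{u_v}$ are generic and their minimum-weight perfect matching $M_v$ maps to $v$. The matchings $M_v$ are then distinct.

Consider all pairs of distinct matchings that have at most $\ell$ edges and cover the same vertices. Such a pair is specified by $\ell$ triples (row, column, column), with repetition allowed, so there are at most $n^{3\ell}$ pairs. For each pair, the difference of the two $w_u$-weights is an affine function of $u$ that vanishes at no $u_v$.

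An arrangement of $L$ hyperplanes in $\mathbb R^d$ has at most $(L+1)^d$ regions. So these affine functions have at most $(n^{3\ell}+1)^d$ sign patterns on the points $u_v$.

If $u_v$ and $u_{v'}$ have the same sign pattern, then $M_{v'}$ is $\ell$-optimal for $w_{u_v}$. Theorem 2 therefore bounds the number of vertices with each pattern, and

$$\mathrm{sh}_d(n)\le(n^{3\ell}+1)^d\cdot2^{1080(n/\ell)\lceil\log n\rceil^3}.$$

Taking $\ell=\lceil\sqrt{n/d}\,\log n\rceil$ proves the first assertion.

Now let $G$ be a matching-based instance with at most $n$ vertices on each side. Embed $G$ in $K_{2n,2n}$, giving all new edges zero reward and zero cost. Every perfect matching restricts to a matching of $G$. Conversely, every matching of $G$ extends to a perfect matching using only new edges. So the convex hull of the points $(f(M),c(M))$, over matchings $M$ of $G$, is a planar image of the Birkhoff polytope.

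Distinct linear pieces of the agent's utility correspond to distinct vertices of this image. Hence there are at most $\mathrm{sh}_2(2n)$ critical values.

The Eisner–Severance method [15] enumerates all critical values with a number of best-response queries linear in their number [1, Section 3]. Each query is a maximum-weight matching computation. We output the best critical value. ∎

## 4. Encoding a formula in parametric shortest paths

We now turn to Theorem 3. Let $B=2^b$. Split the variables of $\Phi$ into $k$ blocks of $b$ bits, so that an assignment is a vector $x\in\{0,\dots,B-1\}^k$. Let $u(x)=0$ if $x$ satisfies $\Phi$, and $u(x)=1$ otherwise. Put

$$\rho=16q4^kB^2,\qquad \tau_j=\rho^{k-j+1}\quad(1\le j\le k).$$

Let $\gamma_1,\dots,\gamma_k$ be any multiples of $\rho$ with $0\le\gamma_j\le\tau_j^2$. Define

$$t(x)=\sum_j\tau_jx_j,\qquad C(x)=t(x)^2+\sum_j\gamma_jx_j+u(x).$$

**Proposition 6.** In time $(q2^kB)^{O(1)}$ one can construct a layered acyclic digraph with a source, a sink, $\Theta(q^28^kB)$ vertices, and integer arc weights $t_e,C_e$ of magnitude $\rho^{O(k)}$, such that:

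1. For each assignment $x$ there is a source–sink path $Q_x$ with $t(Q_x)=t(x)$ and $C(Q_x)=C(x)$.
2. For each $\lambda\in\mathbb R$, every source–sink path minimizing $C-2\lambda t$ is one of the paths $Q_x$.

A vertex of such a small graph cannot remember all of $x$. Instead, a path will guess each digit many times, and optimality will force the guesses to agree. The doubling pattern of the guesses follows Carstensen and Mulmuley–Shah [9, 10]. We need an exact quadratic cost and exact agreement for every $\lambda$. We obtain the first from Gray-code signs and the second from a parity restriction.

### Tables

A *table* is an array $y=(y_{a,s})$ with entries in $\{0,\dots,B-1\}$, indexed by rows $1\le a\le q$ and positions $1\le s<2^k$.

Write $s=2^{j-1}o$ with $o$ odd. We call $j$ the *level* of $s$ and of the cells $(a,s)$. Put $\varepsilon_s=1$ if $o\equiv1\pmod4$, and $\varepsilon_s=-1$ otherwise. Level $j$ contains $q2^{k-j}$ cells, and $\mathbb E_j$ denotes the average over them.

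A table is *admissible* if on each level all entries have the same parity. For an assignment $x$, let $y^x$ be the table whose level-$j$ entries all equal $x_j$.

Define the running sums

$$z_{a,s}=\sum_{s'\le s}\varepsilon_{s'}y_{a,s'},\qquad\text{so that } |z_{a,s}|<2^kB.$$

For a cell $(a,s)$ of level $j$ and for $1\le h<j$, let $r=2^{h-1}$ and put

$$\Pi^h_{a,s}=\varepsilon_s\big(z_{a,s+r-1}\,y_{a,s+r}-z_{a,s-r}\,y_{a,s-r}\big).$$

The positions $s\pm r$ are in range and have level $h$. Always $|\Pi^h_{a,s}|\le2^{k+1}B^2$.

Suppose that levels $1,\dots,h$ of $y$ are constant, with values $x_1,\dots,x_h$. We claim that

$$\Pi^h_{a,s}=x_h\,y_{a,s}. \tag{2}$$

Indeed, for $0<p<r$ the positions $s+p$ and $s-p$ have the same level, which is less than $h$. Their odd parts differ by twice an odd number, so their signs are opposite. Their contributions to the running sum therefore cancel, and $z_{a,s+r-1}-z_{a,s-r}=\varepsilon_sy_{a,s}$. Since $y_{a,s\pm r}=x_h$, this proves (2).

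Next we evaluate $\Phi$ on a table. Number its leaves $1,\dots,q$ from left to right. Short-circuit evaluation is a process with states $1,\dots,q$, *true* and *false*. It starts in state $1$. In state $a$ it reads leaf $a$, then moves to a later leaf or to a final answer. The move depends only on $a$ and the value read.

On a table, if the variable at leaf $a$ belongs to block $j$, we read its value from the entry $y_{a,2^{j-1}}$. Let $u(y)=0$ if the answer is *true*, and $u(y)=1$ otherwise. Then $u(y^x)=u(x)$.

Finally, define

$$t(y)=\sum_j\tau_j\,\mathbb E_j[y_{a,s}],$$

$$C(y)=u(y)+\sum_j\mathbb E_j\Big[\tau_j^2y_{a,s}^2+\gamma_jy_{a,s}+2\tau_j\sum_{h<j}\tau_h\Pi^h_{a,s}\Big].$$

By (2), $t(y^x)=t(x)$ and $C(y^x)=C(x)$.

**Lemma 7.** For every real $\lambda$, each minimizer of $C(y)-2\lambda t(y)$ among admissible tables has the form $y^x$.

*Proof.* Suppose that a minimizer $y$ has a nonconstant level, and let $i$ be the first one. Let $x_1,\dots,x_{i-1}$ be its values on the earlier levels. By (2), on all tables with these earlier values the objective equals

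$$\mathbb E_i[\psi(y_{a,s})]+R(y)+(\text{terms that do not depend on level }i),$$

where

$$\psi(v)=\tau_i^2v^2+\Big(\gamma_i+2\tau_i\sum_{h<i}\tau_hx_h-2\lambda\tau_i\Big)v,$$

$$R(y)=u(y)+2\sum_{i\le h<j}\tau_h\tau_j\,\mathbb E_j[\Pi^h_{a,s}].$$

Put $\kappa=\tau_i^2/(q2^k)>1$. Since $\sum_{h\ge i}\tau_h\le2\tau_i$ and $\sum_{j>i}\tau_j\le2\tau_i/\rho$, every table satisfies

$$|R(y)|\le1+2\cdot\frac{4\tau_i^2}{\rho}\cdot2^{k+1}B^2=1+\kappa<2\kappa.$$

Let $v^*$ minimize $\psi$ on $\{0,\dots,B-1\}$. Level $i$ is nonconstant and its entries have a common parity, so it contains entries $v$ and $v'$ with $v'\ge v+2$. Then

$$\psi(v)+\psi(v')-2\psi(v^*)\ \ge\ \psi(v)+\psi(v')-\psi(v+1)-\psi(v'-1)\ =\ 2\tau_i^2(v'-v-1)\ \ge\ 2\tau_i^2.$$

Replace every level-$i$ entry by $v^*$. The table stays admissible. The term $\mathbb E_i[\psi]$ falls by at least $2\tau_i^2/(q2^{k-i})\ge4\kappa$, while $R$ changes by less than $4\kappa$. This contradicts minimality. ∎

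### Proof of Proposition 6

A path writes a table row by row, using one arc per cell. Each internal vertex records four things:

- the number of cells written so far;
- a parity for each level;
- the running sum $z_{a,s}$ at the last cell written, an integer of absolute value less than $2^kB$;
- the state of the evaluation.

There are $\Theta(q2^k\cdot2^k\cdot2^kB\cdot q)$ such vertices.

An initial arc chooses the parities, which never change afterwards, and sets the running sum to $0$ and the state to $1$. The arc for cell $(a,s)$ chooses an entry of the prescribed parity and updates the running sum, which restarts in each row. If the state is $a$ and leaf $a$ is read from this cell, the arc also updates the state. After the last row the state is a final answer, and one more arc leads to the sink.

Source–sink paths correspond bijectively to admissible tables. There are no parallel arcs, because the running sums at the ends of an arc determine its entry.

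Assign the term $u(y)$ to the last arc. Every other term of $t(y)$ and $C(y)$ is determined by a single arc, once each $\Pi^h_{a,s}$ is split into its two products. The first product is determined by the arc for $(a,s+r)$, and the second by the arc for $(a,s-r)$. Assign each term to its arc.

The weights are integers because $q2^k$ divides all $\tau_j$ and $\gamma_j$, and their magnitude is $\rho^{O(k)}$. Let $Q_x$ be the path of $y^x$. This gives property 1, and Lemma 7 gives property 2. ∎

## 5. Hardness of the optimal contract

We make the principal almost indifferent among all assignments, so that a satisfying assignment tips the balance. Equal-revenue instances play a similar role in the oracle lower bounds of [7].

### Proof of Theorem 3

If the all-zero assignment satisfies $\Phi$, output a fixed yes-instance. So assume $u(0)=1$.

**Choosing the coefficients $\gamma_j$.** For $i=k,k-1,\dots,1$, define

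$$g_i=\tau_i-(B-1)\sum_{j>i}\tau_j,\qquad \gamma_i=g_i^2+(B-1)\sum_{j>i}\gamma_j.$$

These are positive multiples of $\rho$. By induction, $\gamma_i\le\big(g_i+(B-1)\sum_{j>i}\tau_j\big)^2=\tau_i^2$. Apply Proposition 6 with these coefficients, and put

$$Z=1+\sum_e(|t_e|+|C_e|).$$

Order the assignments lexicographically. For $x\ne0$, let $x^-$ be its predecessor and let $i$ be the index of its last nonzero digit. Then $t(x)-t(x^-)=g_i$ and $\sum_j\gamma_j(x_j-x_j^-)=g_i^2$. Writing $\Psi_\lambda=C-2\lambda t$, we obtain

$$\Psi_\lambda(x)-\Psi_\lambda(x^-)=2g_i\,(t(x)-\lambda)+u(x)-u(x^-). \tag{3}$$

This identity has two consequences.

**(N)** *If $\Phi$ is unsatisfiable and $\lambda\ge0$, then every path minimizing $\Psi_\lambda$ has $t\le\lambda$.*

Such a path is $Q_x$ for some $x$. If $x=0$, then $t(x)=0$. Otherwise (3) is nonpositive and $u(x)=u(x^-)$, so $t(x)\le\lambda$.

**(Y)** *If $\Phi$ is satisfiable, then for some $\lambda\in[1,Z]$ the unique path minimizing $\Psi_\lambda$ has $t=\lambda+1/(4Z)$.*

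Let $x^*$ be the first satisfying assignment and put $\lambda=t(x^*)-1/(4Z)$. For $0\ne x<x^*$, expression (3) is negative, since $t(x)<\lambda$ and the $u$-terms cancel. For $x=x^*$ it equals $g_i/(2Z)-1$, which is negative because $g_i\le t(x^*)\le Z$. For $x>x^*$ it is at least $2\rho^2-1>0$. So $x^*$ is the unique minimizer.

**From paths to matchings.** We use the standard vertex splitting, as in [1]. Create a row for each vertex other than the sink and a column for each vertex other than the source. Each arc $(v,w)$ becomes an edge from row $v$ to column $w$, with the same weights. Each internal vertex $v$ also gets an edge $(v,v)$ with $t_e=C_e=0$.

Because the digraph is acyclic, a perfect matching consists of a source–sink path together with the edges $(v,v)$ for all vertices off that path. This is a weight-preserving bijection between perfect matchings and paths.

**Rewards and costs.** Let $m$ be the number of rows, and put $A=8mZ^3$ and $D=mA$. Define

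$$f_e=\frac{A+t_e}{2D},\qquad c_e=\frac{f_e}{2}+\frac{C_e+Z}{8D^2}.$$

All rewards and costs are positive, so every best response is a matching. A perfect matching $M$ has reward $(D+t(M))/(2D)\le1$. Any other matching has reward at most $((m-1)A+Z)/(2D)\le1/2$. The instance is therefore valid.

Write the contract as $\alpha=\frac12+\frac{\lambda}{2D}$ with $-D\le\lambda\le D$. Then

$$8D^2(\alpha f_e-c_e)=2\lambda(A+t_e)-(C_e+Z). \tag{4}$$

Three facts follow from (4).

- If $\lambda\le0$, every edge has negative utility, so the agent does nothing.
- Among perfect matchings, the agent's favorites are exactly those minimizing $\Psi_\lambda$.
- If $\lambda\ge1$, every perfect matching beats every nonperfect matching. The difference between their sums of (4) is at least $2(A-Z)-Z-mZ>0$.

Suppose $\Phi$ is unsatisfiable. For $\lambda\le0$ the principal gets $0$. For $\lambda>0$, a nonperfect response gives her at most $\frac12\cdot\frac12$. By (N), a perfect response gives her

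$$\frac{(D-\lambda)(D+t)}{4D^2}\le\frac{D^2-\lambda^2}{4D^2}\le\frac14.$$

Suppose $\Phi$ is satisfiable, and take $\lambda$ from (Y). The response is perfect, and the principal gets

$$\frac{D^2+D(t-\lambda)-\lambda t}{4D^2}\ \ge\ \frac{D^2+D/(4Z)-Z^2}{4D^2}\ >\ \frac14,$$

since $D\ge8Z^3$. This proves that the reduction is correct.

The instance has $n=\Theta(q^28^kB)$ vertices, and its numbers have $O(k\log\rho)=O(\log^2n)$ bits.

**Consequences.** The utility of a given contract is computed by one matching computation. So an algorithm for the optimal contract decides whether $\Phi$ is satisfiable. Taking $k=b=\lceil\sqrt N\rceil$ gives consequence 2.

For consequence 1, recall the defining complete problem of W[SAT] [12]. Given a formula on $N$ variables and a parameter $k$, it asks for a satisfying assignment with exactly $k$ true variables. Encode the indices of the true variables as $x_1,\dots,x_k$, each with $b=\lceil\log(N+1)\rceil$ bits. Replace the $v$-th variable by $\bigvee_j[x_j=v]$, and add the condition that the $x_j$ are distinct valid indices.

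The resulting formula has polynomial size and $kb$ variables. Our reduction therefore takes time $2^{O(k)}$ times a polynomial. A polynomial-time contract algorithm would put this problem in FPT. ∎

### Two nonlinear shortest path problems

Given positive arc weights $a$ and $a'$, the *mean–standard-deviation* problem minimizes $a(Q)+\sqrt{a'(Q)}$ over source–sink paths $Q$. The *minimum-product* problem minimizes $a(Q)a'(Q)$. Both can be solved in quasipolynomial time by enumerating parametric shortest paths [8, 16]. Proposition 6 shows that polynomial time is unlikely.

**Corollary 8.** Unless FPT = W[SAT], neither problem has a polynomial-time exact algorithm, even on acyclic digraphs.

*Proof.* Apply Proposition 6 with all $\gamma_j=0$, and define $Z$ as before. For any path $Q$, property 2 with $\lambda=t(Q)$ gives

$$C(Q)-t(Q)^2\ge\min_x\big((t(x)-\lambda)^2+u(x)\big).$$

Hence the minimum of $C-t^2$ over paths is $0$ if $\Phi$ is satisfiable, and at least $1$ otherwise.

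All source–sink paths have the same number $p$ of arcs. Put $A=8pZ^3$.

For the product problem, take $a_e=A/p+t_e$ and $a'_e=A/p-t_e+C_e/A$. The objective is $A^2+(C-t^2)+tC/A$, and $|tC/A|\le1/8$.

For the other problem, take $a_e=A/p-t_e+C_e/(2A)$ and $a'_e=A^2/p+2At_e$. For $|\xi|\le1/2$ we have $|\sqrt{1+\xi}-1-\xi/2+\xi^2/8|\le|\xi|^3/8$. With $\xi=2t/A$, the objective is therefore $2A+(C-t^2)/(2A)$, up to an error of at most $Z^3/A^2\le1/(8A)$.

In both cases the weights are positive, and an optimal path has $C=t^2$ exactly when $\Phi$ is satisfiable. Conclude as in Theorem 3. ∎

## 6. What remains open

The maximum number of critical values now lies between $n^{\Omega(\log n)}$ and $2^{O(\sqrt n\log^2n)}$. I have not determined its exact order. Theorem 2 is nearly tight, so lowering the exponent $1/2$ will require more than a better count of local optima.

Theorem 3 does not prove NP-hardness, and the two questions are linked. If $\mathrm{sh}_2(n)$ is quasipolynomial, then enumeration solves the contract problem in quasipolynomial time. In that case the problem is not NP-hard unless all of NP has quasipolynomial-time algorithms.
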